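\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZFC}{\textsc{zfc}}
\newcommand{\GBCm}{\textsc{gbc}\textsuperscript{$-$}}
\newcommand{\ECC}{\textsc{ecc}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\setlist{nosep}

\begin{document}

\title{Set-Theoretic Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}

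\subjclass[2020]{Primary 03E40; Secondary 03E35}
\keywords{generic multiverse, amalgamability, wide forcing, mutual genericity}

\begin{abstract}
Habi\v{c}, Hamkins, Klausner, Verner and Williams showed that wide posets of
equal size realize every pattern of amalgamability defined by finite obstacles,
with extensions that intersect just as their index sets do. We give a short
proof of this theorem. The generic filters carry a linked list of messages, in
which each link offers two incompatible places for the next message. This
ambiguity replaces the nested cases and the backtracking of the original
argument. No bound on the number of posets is needed, so the same proof yields
their theorem on Cohen reals.
\end{abstract}

\maketitle

\section{Introduction}

Two forcing extensions of a countable model can, between them, hold enough
information to count its ordinals. No further extension then includes them both.
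One may ask which patterns of such failures occur, and which forcing notions
produce them. The setting for these questions is Woodin's generic
multiverse~\cite{Woo11}. Throughout, $M$ is a countable transitive model of \ZFC.

\begin{definition}
The \emph{generic multiverse} of $M$ consists of the models reached from $M$ in
finitely many steps, each passing to a set forcing extension or to a ground. A
family of models is \emph{amalgamable} if one model of the generic multiverse
includes them all.
\end{definition}

An argument of Mostowski~\cite{Mos76} realizes every finite pattern of
amalgamability by Cohen extensions. Hamkins~\cite{Ham16}, who credits Woodin for
the case of two Cohen reals, obtained nonamalgamable extensions from any wide
poset. Habi\v{c}, Hamkins, Klausner, Verner and Williams~\cite{HHKVW19} went on
to treat infinite patterns, and to control the intersections of the extensions
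as well.

\begin{definition}
A poset $\P$ is \emph{wide} if it has an antichain of size $|\P|$ below every
condition. A family $\A$ is \emph{defined in $M$ by finite obstacles} on
$I\in M$ if there is in $M$ a collection of finite subsets of $I$, the
obstacles, such that $\A$ consists of those $A\subseteq I$ in $M$ which include
no obstacle.
\end{definition}

As in~\cite{HHKVW19}, obstacles have at least two elements, so that $\A$ contains
the singletons. Given posets $\P_i$ with greatest elements, we write $\P_A$ for
the product $\prod_{i\in A}\P_i$ formed in $M$. Supports are taken from a fixed
ideal in $M$, which may be any ideal on $I$ containing the finite sets. Given
filters $G_i\subseteq\P_i$, we write $G_A$ for the set of $p\in\P_A$ with
$p(i)\in G_i$ for all $i\in A$. Our purpose is to give a simple proof of the
following.

\begin{theorem}\label{thm:main}
Let $\A$ be defined in $M$ by finite obstacles on $I$, and let
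$\langle\P_i\mid i\in I\rangle\in M$ be posets which in $M$ are wide and of one
infinite size $\kappa$. There are $M$-generic filters $G_i\subseteq\P_i$ such
that:
\begin{enumerate}
\item For every $A\in\A$, the filter $G_A$ is $\P_A$-generic over $M$.
\item For every $B\subseteq I$ in $M$ with $B\notin\A$, the family
$\{M[G_i]\mid i\in B\}$ is not amalgamable.
\item For all $A,A'\in\A$, we have $M[G_A]\cap M[G_{A'}]=M[G_{A\cap A'}]$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~3.2]{HHKVW19} without its hypothesis
$|I|\leq\kappa$.\footnote{The only finite wide poset has one point. In that case
$|I|\leq\kappa$ leaves at most one coordinate, and there is nothing to prove.}
It therefore also contains \cite[Theorem~2.7]{HHKVW19}, the version for
arbitrarily many Cohen reals, which is proved separately there.

The difficulty is to have (2) and (3) at once. For (2), when the coordinates in
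$A$ are extended, other coordinates must record where they went. For (3), we want
to make a decision on $A$ which contradicts one made on $A'$, and the record may
tell $A'$ what we have decided. The proof in~\cite{HHKVW19} handles this with a
tree of four cases, one of which retracts a move already recorded, and with three
marker symbols by which the decoder retraces the cases. Habi\v{c}, Weng and
Zhang~\cite{HWZ25} adapt that proof to posets which add generics for wide posets.

We instead write a single record that is correct for two opposite decisions on
$A$. The coordinates in $A'$ then commit themselves, and afterwards we keep the
decision that contradicts them. There is one coding rule, and decoding consists
of iterating one function.

The other ingredients are inherited. Hiding a code for the height of $M$ goes back
to Mostowski and Woodin. Storing information in a wide antichain, so that one
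filter says where to look in another, is Hamkins's idea
\cite[Theorem~8]{Ham16}. Attending to a growing finite set of coordinates comes
from~\cite{HHKVW19}. The splitting dichotomy used for (3) is the familiar one
behind Solovay's theorem on intersections of mutually generic
extensions~\cite{Sol70}, and a form of it appears as \cite[Lemma~2.9]{HHKVW19}.
The proof of Theorem~\ref{thm:main} assumes none of these results, only the basic
theory of forcing.

\section{The Relay Argument---Following Hamkins}\label{sec:relay}

In Hamkins's construction two filters take turns, each holding a message that
locates the next message in the other. We shall pass messages in this way among
all the coordinates. A coordinate may hold an address reserved for a message.
Before it is allowed to move, it must write there a list of the addresses held by
the coordinates that stay still.

Let $\A$, $I$, $\P_i$ and $\kappa$ be as in Theorem~\ref{thm:main}. We may assume
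that each $\P_i$ has underlying set $\kappa$. Outside $M$, fix an injection
$\nu\colon I\to\omega$ and a real $z\in2^\omega$ coding a well-order of type
$\Ord^M$. The models of the generic multiverse are transitive and have the same
ordinals as $M$, so none of them contains $z$.

A \emph{message} is a pair $(s,v)$, where $s\in2^{<\omega}$ and $v$ is a finite
partial function from $\omega$ to $[\kappa]^{<\omega}$. The set $S$ of messages
has size $\kappa$ in $M$. Working in $M$, use wideness to choose, for every
$i\in I$ and $a\in\P_i$, pairwise incompatible conditions $a\cat m\leq a$ in
$\P_i$, indexed by $m\in S$.

\begin{definition}
An \emph{address} in $\P_i$ is a finite antichain $w\subseteq\P_i$. A condition
$b$ \emph{writes} $m$ at $w$ if $b\leq a\cat m$ for some $a\in w$. The address $w$
is \emph{blank} for $b$ if every message is written at $w$ by some extension of
$b$.
\end{definition}

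\begin{lemma}\label{lem:address}
Compatible conditions never write different messages at the same address. For any
two conditions $b,b'\in\P_i$ there is an address blank for both.
\end{lemma}

\begin{proof}
The conditions $a\cat m$ for $(a,m)\in w\times S$ are pairwise incompatible, which
gives the first claim. For the second, $\P_i$ is atomless, so there are
incompatible $a\leq b$ and $a'\leq b'$. Take $w=\{a,a'\}$.
\end{proof}

Now fix a \emph{schedule}, meaning a sequence $A_0,A_1,\dotsc$ of members of $\A$
in which every $i\in I$ occurs infinitely often. The coordinates in $A_n$ will be
free to move at stage $n$, while addresses are held by those in the finite set
\[
T_n=\{i\in I\setminus A_n\mid \nu(i)<n\}.
\]
Note that $T_n\setminus A_{n+1}=T_n\cap T_{n+1}$.

\begin{definition}
A \emph{relay} is a finite or infinite sequence of pairs $(p_n,t_n)$, where
$p_0\geq p_1\geq\dotsb$ in $\P_I$ and $t_n$ is a function on $T_n$, subject to the
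following rules. Here $m_n$ denotes the message $(z\rest n,\ t_n\circ\nu^{-1})$.
\begin{enumerate}[label=(\alph*)]
\item If $i\in T_n$, then $t_n(i)$ is an address in $\P_i$ blank for $p_n(i)$.
\item If $i\in T_n\setminus A_{n+1}$, then $t_{n+1}(i)=t_n(i)$.
\item If $i\in T_n\cap A_{n+1}$, then $p_{n+1}(i)$ writes $m_{n+1}$ at $t_n(i)$.
\qedhere
\end{enumerate}
\end{definition}

Write $q\leq_A p$ if $q\leq p$ and the two agree outside $A$. If a relay ends with
$(p_n,t_n)$, then replacing $p_n$ by any $q\leq_{A_n}p_n$ gives a relay again,
because $T_n$ is disjoint from $A_n$ and a written message stays written. We call
this a \emph{free move}.

The next lemma says that one message can serve two relays. Taking the two to be
equal shows in particular that every finite relay can be continued.

\begin{lemma}\label{lem:handover}
Suppose two relays end at stage $n$ with $(p,t)$ and $(p',t)$, where $p$ and $p'$
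agree on $A_{n+1}$. Then they can be continued by pairs $(q,u)$ and $(q',u)$,
respectively, where $q$ and $q'$ agree on $A_{n+1}$.
\end{lemma}

\begin{proof}
For $j\in T_{n+1}\cap T_n$ let $u(j)=t(j)$. For $j\in T_{n+1}\setminus T_n$ let
$u(j)$ be an address blank for both $p(j)$ and $p'(j)$. For $i\in T_n\cap A_{n+1}$
let $q(i)=q'(i)$ be an extension of $p(i)=p'(i)$ which writes
$(z\rest(n+1),\ u\circ\nu^{-1})$ at the blank address $t(i)$. Elsewhere let $q$
agree with $p$, and $q'$ with $p'$. Only finitely many coordinates have changed,
so $q,q'\in\P_I$. None of these coordinates is in $T_{n+1}$, so (a) holds, and we
have arranged (b) and (c).
\end{proof}

However the free moves are used, a relay leaves a trail which every obstacle can
follow.

\begin{lemma}\label{lem:decode}
Given an infinite relay, let $G_i\subseteq\P_i$ be the filter generated by the
conditions $p_n(i)$. If $B$ is an obstacle, then every transitive model
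$N\supseteq M$ of \ZFC{} containing $G_i$ for each $i\in B$ contains $z$.
\end{lemma}

\begin{proof}
Define a partial function $\Phi$ on $S$ as follows. Given $(s,v)$, take the
$i\in B$ with $\nu(i)\in\dom v$ and $\nu(i)$ least. Let $\Phi(s,v)$ be the message
written at the address $v(\nu(i))$ by a member of $G_i$, if there is one. It is
unique by Lemma~\ref{lem:address}. Since $B$ is finite, $N$ contains $\nu\rest B$
and $\langle G_i\mid i\in B\rangle$, and hence also $\Phi$.

Let $n>\max\nu[B]$. Then $B\cap T_n=B\setminus A_n$ is nonempty, so on input $m_n$
the function $\Phi$ selects some $i\in B\cap T_n$ and consults the address
$t_n(i)$. Let $k>n$ be least with $i\in A_k$. By (b) we have $t_{k-1}(i)=t_n(i)$,
and by (c) the condition $p_k(i)$ writes $m_k$ there. So $\Phi(m_n)=m_k$.
Iterating $\Phi$ from $m_n$ inside $N$ thus produces messages $m_k$ for infinitely
many $k$, and the union of their first components is $z$.
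\end{proof}

\section{Realizing the Pattern}\label{sec:pattern}

It remains to spend the free moves on genericity and on the intersections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enumerate in order type $\omega$ all tuples $(A,A',D,\sigma,\tau)\in M$ such that
$A,A'\in\A$, the set $D\subseteq\P_A$ is open dense, $\sigma$ is a $\P_A$-name and
$\tau$ is a $\P_{A'}$-name. Let $A_0=\varnothing$, and let $A_{2k+1}$ and
$A_{2k+2}$ be the first two entries of the $k$-th tuple. This is a schedule, since
$\A$ contains the singletons. We build a relay, starting from the greatest
condition and $t_0=\varnothing$, and adding two stages for each tuple.

Suppose the next tuple is $(A,A',D,\sigma,\tau)$, and put $C=A\cap A'$. Continue
the relay by one pair $(r,t)$, using a free move to ensure that $r\rest A\in D$. A
\emph{split} consists of an ordinal $\alpha\in M$ and conditions $p,p'\leq_A r$,
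agreeing on $C$, such that
\[
p\rest A\forces\check\alpha\in\sigma
\qquad\text{and}\qquad
p'\rest A\forces\check\alpha\notin\sigma.
\]
If there is no split, continue by one more pair in any way. If there is one, then
replacing $r$ by $p$ or by $p'$ is a free move, which gives us two relays. The
conditions $p$ and $p'$ agree on $A'$, since outside $A$ both agree with $r$.
Lemma~\ref{lem:handover} therefore continues the two relays by conditions having
the same restriction to $A'$. Make the same free move on $A'$ in both, so that
this restriction decides $\check\alpha\in\tau$. Keep the first relay if it forces
$\check\alpha\notin\tau$, and the second otherwise.

This completes the construction. Let $G_i$ be generated by the conditions
$p_n(i)$.

For (1), the conditions $p_n\rest A$ generate an $M$-generic filter
$H\subseteq G_A$. If some $p\in G_A$ were not in $H$, it would be incompatible
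with a member of $H$, by genericity. But any two members of $G_A$ are compatible
in each coordinate, and hence in $\P_A$. So $G_A=H$. In particular each $G_i$ is
generic.

For (2), the set $B$ includes an obstacle. By Lemma~\ref{lem:decode}, a model
amalgamating the $M[G_i]$ for $i\in B$ would contain $z$, which is impossible.

For (3), let $C=A\cap A'$. Clearly $M[G_C]\subseteq M[G_A]\cap M[G_{A'}]$. Suppose
first that $x=\sigma^{G_A}=\tau^{G_{A'}}$ is a subset of an ordinal
$\lambda\in M$, and consider the condition $r$ chosen for the tuple
$(A,A',\P_A,\sigma,\tau)$. There was no split, or we would have made the values of
$\sigma$ and $\tau$ differ. We claim that
\begin{equation}\label{eq:x}
x=\{\alpha<\lambda\mid \text{some $p\leq r\rest A$ in $\P_A$ with
$p\rest C\in G_C$ forces $\check\alpha\in\sigma$}\}.\tag{$*$}
\end{equation}
Every $\alpha\in x$ has such a witness $p$ in $G_A$. Conversely, suppose $p$ is a
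witness for some $\alpha\notin x$, and take $p'\leq r\rest A$ in $G_A$ forcing
$\check\alpha\notin\sigma$. Both $p\rest C$ and $p'\rest C$ lie in $G_C$, so we
may strengthen $p$ and $p'$ on $C$ until they agree there. Filling in the
coordinates outside $A$ from $r$ now gives a split, a contradiction. This
proves~\eqref{eq:x}, and so $x\in M[G_C]$.

Finally, let $x$ be any element of $M[G_A]\cap M[G_{A'}]$. By $\in$-induction we
may assume that $x\subseteq M[G_C]$. Then $x$ is included in a rank-initial
segment $y$ of $M[G_C]$, and there is a bijection $e\in M[G_C]$ from an ordinal
onto $y$. The set of ordinals $e^{-1}[x]$ lies in both $M[G_A]$ and $M[G_{A'}]$.
It therefore lies in $M[G_C]$, and so does $x$.
\end{proof}

The embedding theorems of~\cite{HHKVW19} follow as they do there. An order
embedding between posets with least elements is a \emph{$*$-embedding} if it
preserves and reflects, for finite sets, both the existence of an upper bound and
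the existence of a lower bound other than the least element. We apply this to the
part of the generic multiverse above $M$.

\begin{corollary}
The map $A\mapsto M[G_A]$ is a $*$-embedding of $(\A,\subseteq)$ into the generic
multiverse, sending $\varnothing$ to $M$.
\end{corollary}

\begin{proof}
The map is increasing. If $i\in A\setminus A'$, then by (1) the filter $G_i$ is
generic over $M[G_{A\cap A'}]$ for an atomless poset. It is thus not in that
model, and by (3) it lies in $M[G_A]\setminus M[G_{A'}]$. So the map is an order
embedding, and it preserves bounds of both kinds. Now let $X\subseteq\A$ be finite
and nonempty. If the models $M[G_A]$ for $A\in X$ have an upper bound, then
$\bigcup X\in\A$ by (2). If they have a lower bound strictly above $M$, then
$M[G_{\bigcap X}]\neq M$ by (3), so $\bigcap X\neq\varnothing$.
\end{proof}

\section{Generalizing to Projections and Class Forcing}

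Wideness entered the proof of Theorem~\ref{thm:main} only through
Lemma~\ref{lem:address}. We close with two variations that this makes available.
The first recovers the theorem of Habi\v{c}, Weng and Zhang~\cite{HWZ25} on wide
projections, again with no bound on $|I|$.

\begin{theorem}
Let $\A$ and the $\P_i$ be as in Theorem~\ref{thm:main}. Suppose that $M$ has a
sequence of posets $\Q_i$, together with $\Q_i$-names $\dot H_i$ forced to be
$\P_i$-generic over the ground model. Then the conclusion of
Theorem~\ref{thm:main} holds for the $\Q_i$.
\end{theorem}

\begin{proof}
Addresses remain finite antichains of $\P_i$. Say that $b\in\Q_i$ writes $m$ at
$w$ if, for some $a\in w$, it forces $a\cat m$ into $\dot H_i$. The first claim of
Lemma~\ref{lem:address} still holds. For the second, the conditions of $\P_i$
which $b$ forces out of $\dot H_i$ cannot be dense, so some $a\in\P_i$ has no
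extension among them. Choose $a'$ for $b'$ in the same way, and strengthen $a$ and
$a'$ until they are incompatible. Then $\{a,a'\}$ is blank for both $b$ and $b'$.
The rest of the proof is unchanged, with conditions taken from $\Q_I$.
\end{proof}

The second variation concerns class forcing. Following
\cite[Section~4]{HHKVW19}, the theory \GBCm{} is G\"odel--Bernays set theory
without Powerset, but with Collection and a class bijection $\Ord\to V$. The
scheme \ECC{} says that if every set has a class witness for a given first-order
formula, then witnesses can be chosen as the slices of one class. The
class-generic multiverse is formed using pretame forcing. We use the fact that
pretame forcing over a model of \GBCm{} satisfies the forcing theorem and
preserves \GBCm{} (see \cite{Fri00,HKS18}).

\begin{theorem}
Let $(M,\X)$ be a countable transitive model of \GBCm{} and \ECC, and let $\A$ be
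defined in it by finite obstacles on a class $I$. Let
$\langle\P_i\mid i\in I\rangle$ be class forcing notions, coded together in $\X$,
each having a proper class antichain below every condition. Then there are filters
$G_i\subseteq\P_i$ satisfying \textup{(1)} and \textup{(2)} for $(M,\X)$ and its
class-generic multiverse, and satisfying \textup{(3)} whenever the three products
involved are pretame.
\end{theorem}

This is \cite[Theorem~4.7]{HHKVW19}, except that the statement there does not
mention pretameness of the products. We make no claim about (3) without it.

\begin{proof}
Take $S=M$. Choose the antichains by \ECC, and index each by $S$ using the global
well-order. Run the construction with dense classes in $\X$, looking for a split
only when the three products are pretame. The proof of (1) is unchanged. In (2),
the function $\Phi$ is a class of the amalgamating model, and \GBCm{} suffices to
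iterate it $\omega$ times and to find the order type of $z$. In (3), the
formula~\eqref{eq:x} defines a set of $M[G_C]$ by Separation. It remains to supply
a set $y\in M[G_C]$ including a given $x\subseteq M[G_C]$ from $M[G_A]$. By
Replacement in $(M,\X)[G_A]$, the first $\P_C$-names for the elements of $x$ are
bounded in the global well-order of $M$. Let $y$ consist of the values of all
$\P_C$-names below that bound.
\end{proof}

\begin{thebibliography}{HHKVW19}

\bibitem[Fri00]{Fri00}
Sy~David Friedman, \emph{Fine Structure and Class Forcing}, De Gruyter Series in
Logic and Its Applications, De Gruyter, Berlin, 2000.

\bibitem[Ham16]{Ham16}
Joel~David Hamkins, \emph{Upward Closure and Amalgamation in the Generic
Multiverse of a Countable Model of Set Theory}, RIMS K\=oky\=uroku \textbf{1988}
(2016), 17--31, arXiv:1511.01074.

\bibitem[HHKVW19]{HHKVW19}
Miha~E. Habi\v{c}, Joel~David Hamkins, Lukas~Daniel Klausner, Jonathan Verner, and
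Kameryn~J. Williams, \emph{Set-Theoretic Blockchains}, Arch. Math. Logic
\textbf{58} (2019), 965--997, arXiv:1808.01509.

\bibitem[HKS18]{HKS18}
Peter Holy, Regula Krapf, and Philipp Schlicht, \emph{Characterizations of
Pretameness and the Ord-cc}, Ann. Pure Appl. Logic \textbf{169} (2018), no.~8,
775--802.

\bibitem[HWZ25]{HWZ25}
Miha~E. Habi\v{c}, Charles Weng, and Cathy Zhang, \emph{More Nonamalgamable
Forcing Extensions}, 2025, arXiv:2505.22372.

\bibitem[Mos76]{Mos76}
Andrzej Mostowski, \emph{A Remark on Models of the G\"odel--Bernays Axioms for Set
Theory}, Sets and Classes: On the Work by Paul Bernays, North-Holland, Amsterdam,
1976, pp.~325--340.

\bibitem[Sol70]{Sol70}
Robert~M. Solovay, \emph{A Model of Set-Theory in Which Every Set of Reals is
Lebesgue Measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

\bibitem[Woo11]{Woo11}
W.~Hugh Woodin, \emph{The Continuum Hypothesis, the Generic-Multiverse of Sets,
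and the $\Omega$ Conjecture}, Set Theory, Arithmetic, and Foundations of
Mathematics, Lect. Notes Log., vol.~36, 2011, pp.~13--42.

\end{thebibliography}

\end{document}
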